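\documentclass[letterpaper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\Exp}{\mathbb E}
\newcommand{\Law}{\mathcal L}

\title{One Key for the Privacy-Preserving Surplus Triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A platform publishes a signal about the values of a monopolist's buyers, and the signal must be independent of each single value. Kuwahara and Mikami (2026) prove that this requirement rules out no pair of consumer and producer surplus, and that posted prices, optimal among all mechanisms, attain every pair. We give a short, self-contained proof. One partition of each buyer's values, in which the lowest and the highest value of every segment are both monopoly prices, replaces their separate constructions for the vertices of the surplus triangle. The resulting signal is deterministic, and the same signal serves all pairs with a given producer surplus.
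\end{abstract}

\section{Introduction}

What a monopolist learns about buyers determines how the gains from trade are divided, and privacy rules limit what can be learned. \citet{KM2026} show that one natural rule leaves the set of possible divisions unchanged. This paper asks how much machinery their theorem needs.

In their model, a seller without costs or capacity limits faces several buyers with independent values. A platform publishes a signal that is independent of each value, and the seller then chooses an optimal mechanism. The theorem says that the attainable surplus pairs fill the usual triangle. The signal used to prove it is a sum, modulo one, of \emph{keys}, one per buyer. The seller recovers a buyer's key by subtracting the keys computed from the other buyers' reports.

The difficulty is that a key must be a function of the buyer's value, so a randomized market segmentation cannot be used as it stands. The original proof builds four keys: a fully revealing one, an auxiliary one that preserves monopoly revenue, and, from the latter, one for each vertex with minimum revenue. Each time it verifies that the key is uniform and locates every atom of the conditional distributions. It then mixes three information structures.

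We build one key. Scale every segment so that its monopoly revenue is that of the prior, $r$. Its highest value $h$ is then a monopoly price if $h$ carries mass $r/h$. Its lowest value $\ell$ is a monopoly price if the whole segment has mass $r/\ell$. These requirements can be met at opposite ends of the segment without interfering, and in between the segment can copy the prior's masses on a grid of intervals. The construction is thus a table with four rows, checked once. The positions of values inside the interior intervals never enter, and the key need not be uniform. Two thresholds then sweep out the triangle: one sets how many values are revealed exactly, and the other sets how often the seller picks the lower of two optimal prices.

\subsection{Related literature}

The theorem, and the only earlier proof that we know of, are due to \citet{KM2026}. We keep their modular signal and their reduction to a single buyer. The interval condition \eqref{eq:short}, the cutoffs, and the weights of the extreme values are taken from their Lemmas~A1, 2, and~3. What is new is that a common scaling lets one key carry both extreme values, that interval masses suffice to verify it, and that no lottery over information structures is needed. We use none of their results without proof.

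The triangle originates with \citet{BBM2015}. So does the idea of reaching both of its lower vertices with one segmentation, by charging the lowest or the highest value of each segment. Their extremal segments make every value in the support an optimal price, and their segmentations generally split buyers with the same value. We require optimality only at the two ends and split no value. \citet{STZ2018} give explicit segmentations for the two lower vertices. Replacing randomization by a function of an atomless variable while preserving prescribed masses is the purification idea of \citet{DWW1951}; we need only the quantile transform.

The privacy notion is that of \citet{RRG2020}, who also mask data by modular addition; see \citet{RT2012} and \citet{HST2026} for related devices. \citet{SY2024} study signals independent of all protected characteristics jointly. \citet{KMY2026} use individual privacy to replace private by public communication in Bayesian games. There the game is fixed, whereas here the seller designs it after seeing the signal.

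Finally, the optimality of a posted price against one buyer is classical \citep{Myerson1981,RZ1983}. We include the standard convexity argument, with the extension from a subset of types discussed by \citet{HR2015}, because incentive constraints here hold only almost surely.

\section{Model}\label{sec:model}

The model is that of \citet{KM2026}.

\subsection{Environment}

A seller can supply any number of units at no cost to $n\ge2$ buyers with unit demand. All parties are risk neutral, with quasilinear payoffs. The private values $v=(v_1,\ldots,v_n)$ are nonnegative and independent. The distribution function $F_i$ of $v_i$ is continuous, with $F_i(0)=0$ and $0<\Exp[v_i]<\infty$.

For a distribution $Q$ on $[0,\infty)$, call $\rho(Q)\coloneqq\sup_{p\ge0}pQ([p,\infty))$ its \emph{monopoly revenue}, and call any maximizer a \emph{monopoly price}. The prior $F_i$ has monopoly revenue $r_i>0$, and its monopoly price $p_i^*$ is assumed to be unique.

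\subsection{Information and timing}

The platform first announces an \emph{information structure}, that is, a measurable kernel from value profiles to a standard Borel signal space. It then sees $v$ and publishes a signal $s$ drawn from the kernel. The structure is \emph{privacy-preserving} if $s$ is independent of $v_i$ for each $i$. Having seen $s$, the seller commits to a mechanism. We write $\Law(y\mid z)$ for a regular conditional law of $y$ given $z$.

\subsection{Mechanisms and incentives}

A direct mechanism consists of measurable allocations $x_i(s,\hat v)\in[0,1]$ and transfers $t_i(s,\hat v)\in\mathbb R$, where $\hat v$ is the profile of reports. Buyers report truthfully in equilibrium. The mechanism is \emph{feasible} if each $t_i(s,v)$ is integrable and each buyer $i$ has a measurable probability-one set $A_i$ of pairs $(s,v_i)$ on which
\begin{equation}\label{eq:icir}
\begin{aligned}
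&\Exp[v_ix_i(s,v)-t_i(s,v)\mid s,v_i]\\
&\qquad\ge\max\bigl\{0,\ \Exp[v_ix_i(s,(\hat v_i,v_{-i}))-t_i(s,(\hat v_i,v_{-i}))\mid s,v_i]\bigr\}
\quad\text{for all }\hat v_i\ge0.
\end{aligned}
\end{equation}
These are individual rationality and incentive compatibility. The expectations must be well defined under a fixed version of $\Law(v_{-i}\mid s,v_i)$, which we call the buyer's \emph{belief}. A feasible mechanism is \emph{seller-optimal} if its conditional revenue $\Exp[\sum_it_i(s,v)\mid s]$ is almost surely at least that of any given feasible mechanism.

A \emph{posted-price mechanism} quotes buyer $i$ a nonnegative price, measurable in $(s,\hat v_{-i})$, and sells to her at that price exactly when her report is at least as high. It is feasible: truth-telling is optimal whatever the others report, and truthful payments lie in $[0,v_i]$.

\subsection{Welfare}

Consumer and producer surplus under a seller-optimal mechanism are
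\[
u\coloneqq\sum_i\Exp[v_ix_i(s,v)-t_i(s,v)],\qquad
\pi\coloneqq\sum_i\Exp[t_i(s,v)].
\]
The two benchmarks are $\pi^*\coloneqq\sum_ir_i$ and $w^*\coloneqq\sum_i\Exp[v_i]$.

\section{The Surplus Triangle}\label{sec:result}

\begin{theorem}[\citealp{KM2026}]\label{thm:main}
A pair $(u,\pi)$ arises from some privacy-preserving information structure and some seller-optimal mechanism if and only if
\begin{equation}\label{eq:triangle}
u\ge0,\qquad\pi\ge\pi^*,\qquad u+\pi\le w^*.
\end{equation}
For each such pair, the mechanism can be chosen to be a posted-price mechanism.
\end{theorem}

The triangle has vertices $\mathsf P_1=(0,w^*)$, $\mathsf P_2=(0,\pi^*)$, and $\mathsf P_3=(w^*-\pi^*,\pi^*)$. Our signal will be a function of $v$, and the choice of this function will depend on $\pi$ but not on $u$.

\subsection{From keys to optimal posted prices}\label{sec:conversion}

We use the quantile transform in the following form.
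\begin{quote}
\textbf{(Q)} Let $\mu$ be a finite atomless measure on $\mathbb R$, with cumulative function $M$ and inverse $M^{-1}(y)\coloneqq\inf\{z:M(z)\ge y\}$. Then $M$ carries $\mu$ to Lebesgue measure on $(0,\mu(\mathbb R))$, and $M^{-1}(M(z))=z$ for $\mu$-almost every $z$. Composing $M$ with the inverse cumulative function of another measure of equal mass carries $\mu$ to that measure.
\end{quote}

A \emph{key} for buyer $i$ is a real random variable $k_i=g_i(v_i)$ whose distribution has no atoms. Its \emph{segments} are the laws $Q_i(k)\coloneqq\Law(v_i\mid k_i=k)$.

\begin{proposition}\label{prop:conversion}
For any keys $k_1,\ldots,k_n$, there is a privacy-preserving signal $s$, a function of $v$ and uniform on $[0,1)$, with the following property. Suppose each $p_i(\cdot,\cdot)\ge0$ is measurable and $p_i(s,k_i)$ is almost surely a monopoly price for $Q_i(k_i)$. Then some seller-optimal posted-price mechanism quotes each buyer $i$ the price $p_i(s,k_i)$ almost surely.
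\end{proposition}

\begin{proof}
\textit{The signal.} By (Q), replacing a key by its rank is a relabeling that is invertible almost surely. We may therefore assume that $g_i$ takes values in $[0,1)$ and that $k_i$ is uniform. Add and subtract keys modulo one, and let $s\coloneqq\sum_jk_j$.

Fix $i$ and put $y\coloneqq\sum_{j\ne i}k_j$. This is a function of $v_{-i}$, and it is uniform because $n\ge2$. Hence $s=k_i+y$ is uniform conditional on $v_i$, which is privacy. Quote buyer $i$ the price $p_i\bigl(s,\,s-\sum_{j\ne i}g_j(\hat v_j)\bigr)$. Under truthful reports it equals $p_i(s,k_i)$.

\textit{One buyer at a time.} Let $H_y\coloneqq\Law(v_{-i}\mid y)$. Once $k_i$ or $v_i$ is known, conditioning on $s$ is the same as conditioning on $y$. Independence of $v_i$ and $v_{-i}$ thus gives, almost surely,
\begin{equation}\label{eq:product}
\Law(v_i,v_{-i}\mid s,k_i)=Q_i(k_i)\otimes H_y,\qquad
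\Law(v_{-i}\mid s,v_i)=H_y.
\end{equation}
By the first identity, our mechanism collects $\rho(Q_i(k_i))$ from buyer $i$ conditional on $(s,k_i)$. It suffices to show that no feasible mechanism $(x,t)$ collects more, since we can then average over $k_i$ given $s$ and sum over $i$.

Almost surely, $(s,v_i)\in A_i$ and the belief at $(s,v_i)$ is $H_{s-k_i}$. Condition on $(s,k_i)$. For almost every realization $(s,k)$, with $Q=Q_i(k)$ and $H=H_{s-k}$, we obtain a Borel set $T$ with $Q(T)=1$ whose types all satisfy \eqref{eq:icir} at $s$ with the same belief $H$. Also, $t_i(s,\cdot)$ is $Q\otimes H$-integrable. By Fubini's theorem we may shrink $T$ so that, at each report $z\in T$, the transfer is $H$-integrable. Let $\bar x(z)$ and $\bar t(z)$ be the $H$-averages of the allocation and the transfer. The conditional revenue from buyer $i$ is $\int\bar t\,dQ$.

\textit{The revenue bound.} For $z\ge0$, define
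\[
U(z)\coloneqq\max\Bigl\{0,\ \sup_{z'\in T}\,[z\bar x(z')-\bar t(z')]\Bigr\}.
\]
By \eqref{eq:icir}, $U(z)=z\bar x(z)-\bar t(z)$ on $T$. As a supremum of affine functions with slopes in $[0,1]$, $U$ is therefore finite and convex. Its right derivative at $z$ is $\nu([0,z])$ for a measure $\nu$ on $[0,\infty)$ of mass at most one. For $z\in T$, the slope $\bar x(z)$ supports $U$ at $z$, so $\bar x(z)\le\nu([0,z])$. Since $U(0)\ge0$, we also have $U(z)\ge\int_{[0,z]}(z-p)\,\nu(dp)$. Hence
\[
\bar t(z)=z\bar x(z)-U(z)\le\int_{[0,z]}p\,\nu(dp)\qquad(z\in T),
\]
and Tonelli's theorem gives $\int\bar t\,dQ\le\int pQ([p,\infty))\,\nu(dp)\le\rho(Q)$.
\end{proof}

\subsection{One key for two vertices}

Consider a single buyer and drop the index $i$.

\begin{lemma}\label{lem:key}
There are a key $k=g(v)\in(0,1)$ and measurable functions $\ell,h\colon(0,1)\to(0,\infty)$ such that, almost surely,
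\[
\ell(k)\le v\le h(k)
\]
and both $\ell(k)$ and $h(k)$ are monopoly prices for $\Law(v\mid k)$. Moreover, $\Exp[\ell(k)]=r$.
\end{lemma}

The price $\ell(k)$ always sells and earns $r$ in expectation. The price $h(k)$ earns the same and leaves the buyer nothing. The lemma thus delivers $\mathsf P_3$ and $\mathsf P_2$ together. Its proof is in Appendix~\ref{sec:key}.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $(u,\pi)$ satisfy \eqref{eq:triangle}, and take $k_i,\ell_i,h_i$ from Lemma~\ref{lem:key}.

\textit{Setting producer surplus.} For $\theta\in[0,1]$, reveal the value whenever the key is at most $\theta$:
\[
(k_i^\theta,\ \ell_i^\theta,\ h_i^\theta)\coloneqq
\begin{cases}
(1+v_i,\ v_i,\ v_i),&k_i\le\theta,\\
(k_i,\ \ell_i(k_i),\ h_i(k_i)),&k_i>\theta.
\end{cases}
\]
Then $k_i^\theta$ is a key, and it shows which case occurred. Its segment is a point mass at $v_i$ in the first case and $Q_i(k_i)$ in the second. So $\ell_i^\theta$ and $h_i^\theta$ are functions of $k_i^\theta$, both are monopoly prices for its segment, and $\ell_i^\theta\le v_i\le h_i^\theta$ almost surely.

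Since $k_i$ has no atoms, dominated convergence makes $\sum_i\Exp[\ell_i^\theta]$ continuous in $\theta$. The sum equals $\pi^*$ at $\theta=0$ and $w^*$ at $\theta=1$. Fix $\theta$ at which it equals $\pi$. The prices $\ell_i^\theta$ always sell, so they yield the pair $(w^*-\pi,\pi)$. The prices $h_i^\theta$ earn the same revenue and yield $(0,\pi)$.

\textit{Setting consumer surplus.} Choose $\tau\in[0,1]$ with $u=\tau(w^*-\pi)$. Apply Proposition~\ref{prop:conversion} to the keys $k_i^\theta$, quoting $\ell_i^\theta$ if $s<\tau$ and $h_i^\theta$ otherwise. This gives a privacy-preserving signal and a seller-optimal posted-price mechanism. At either price, buyer $i$'s payment and surplus are functions of $v_i$, and $s$ is uniform and independent of $v_i$. The outcome is therefore $\tau(w^*-\pi,\pi)+(1-\tau)(0,\pi)=(u,\pi)$.

\textit{Necessity, with or without privacy.} Under any information structure, quoting the prices $p_i^*$ is feasible and earns $\pi^*$, so seller optimality forces $\pi\ge\pi^*$. Individual rationality gives $u\ge0$, and $x_i\le1$ gives $u+\pi\le w^*$.
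\end{proof}

\section{Discussion}\label{sec:discussion}

The proof separates the two coordinates of the triangle. The platform's threshold $\theta$ fixes revenue, and the seller's tie-breaking threshold $\tau$ fixes consumer surplus. Neither party needs a random device. Privacy itself makes $s$ independent of each buyer's value, so the signal can serve as the tie-breaking lottery.

The proof also shows how little of the uniqueness assumption is used. It is enough that each buyer's value lies in her set $E$ of monopoly prices with probability zero. In Appendix~\ref{sec:key}, take $p^*=\min E$. The cutoffs are chosen as before, and the middle intervals cover $[a,c)\setminus E$. The set $E$ contains no nondegenerate interval, because $F$ is strictly increasing on $E$. Every point of $E$ is thus a limit from the left of prices outside $E$, and the last step of the appendix applies to it. Nothing else changes.

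\appendix
\section{Proof of the Key Construction}\label{sec:key}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Write $D\coloneqq1-F$, so that $pD(p)\le r$ with equality only at $p^*$.

\textit{Choose three cutoffs.} For $0\le a\le p^*$, let
\[
\Lambda(a)\coloneqq\int_{(0,a)}\frac{dF(z)}{r/z-D(a)}.
\]
The denominator exceeds $r/a-D(a)\ge0$, and this bound stays away from zero for $a\in(0,a']$ whenever $a'<p^*$. As $F$ has no atoms, dominated convergence shows that $\Lambda$ is continuous on $[0,p^*)$, with $\Lambda(0)=0$. If $\Lambda$ takes the value one there, fix such a point $a$. Otherwise $\Lambda<1$ on $[0,p^*)$; fix $a=p^*$, and note that $\Lambda(a)\le1$ by Fatou's lemma.

The integral $\int_{[b,\infty)}z\,dF(z)$ is continuous in $b$, exceeds $r$ at $b=p^*$, and tends to zero. Fix $b>p^*$ at which it equals $r$. Then $D(b)<r/b<D(p^*)$, so we can fix $c\in(p^*,b)$ with $D(c)=r/b$.

\textit{Partition the middle.} Bisect $[a,c)$ repeatedly, leaving a piece $[\alpha,\beta)$ intact as soon as
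\begin{equation}\label{eq:short}
\beta D(\alpha)\le r.
\end{equation}
If $q\ne p^*$, then $qD(q)<r$, so every short enough piece containing $q$ satisfies \eqref{eq:short}. We obtain countably many disjoint \emph{middle intervals} covering $[a,c)\setminus\{p^*\}$. The interval $[c,b)$ satisfies \eqref{eq:short} too.

\textit{Define the key.} We construct $g$, $\ell$, and $h$ so that $g$ carries the prior on each interval $I$ to the measure $w_I(k)\,dk$ on $(0,1)$, where $w_I$ is as follows.
\begin{center}
\begin{tabular}{ll}
\toprule
Interval $I$ & Mass $w_I(k)$\\
\midrule
$(0,a)$ & $r/\ell(k)-D(a)$\\
each middle interval & $\Pr(v\in I)$\\
$[c,b)$ & $r/b-r/h(k)$\\
$[b,\infty)$ & $r/h(k)$\\
\bottomrule
\end{tabular}
\end{center}

Give $(0,a)$ the measure $dF(z)/[r/z-D(a)]$, of mass $\Lambda(a)\le1$. Give $[b,\infty)$ the measure $dF(z)/[r/z]$, of mass one. On each of these two intervals, let $g$ be the cumulative function of its measure. Let $\ell$ and $h$ be the respective inverses, and set $\ell(k)=a$ for $k\ge\Lambda(a)$. Thus $0<\ell\le a<b\le h<\infty$ on $(0,1)$. Each measure has the same null sets as the prior on its interval, so by (Q), almost surely,
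\begin{equation}\label{eq:ends}
v=\ell(g(v))\ \text{ if }v<a,\qquad v=h(g(v))\ \text{ if }v\ge b.
\end{equation}
Again by (Q), $g$ carries each measure to Lebesgue measure. Multiplying back by the denominator, evaluated at $z=\ell(k)$ or $z=h(k)$, gives the first and last rows. Keys $k\in[\Lambda(a),1)$ receive no mass from $(0,a)$. This agrees with the first row, because such keys exist only if $a=p^*$, and $r/p^*-D(p^*)=0$.

In the other two rows, $w_I$ is nonnegative and integrates to $\Pr(v\in I)$. For $[c,b)$ this follows from the last row, which gives $\int_0^1w_I(k)\,dk=r/b-D(b)=D(c)-D(b)$. So (Q) supplies a suitable $g$ on each remaining interval. Set $g=1/2$ on the null set where it has not received a value in $(0,1)$.

\textit{Check the prices.} The middle intervals have total mass $D(a)-D(c)$, and the last two rows add up to $D(c)$. Hence $k=g(v)$ has density
\[
W(k)\coloneqq\sum_Iw_I(k)=r/\ell(k).
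\]
In particular, $k$ has no atoms and $\Exp[\ell(k)]=\int_0^1\ell(k)W(k)\,dk=r$. From \eqref{eq:ends}, $\ell(k)\le v\le h(k)$ almost surely.

For almost every $k$, we have $\Pr(v\in I\mid k)=w_I(k)/W(k)$ for all $I$, and \eqref{eq:ends} holds with conditional probability one. Fix such a $k$, and let $N(q)\coloneqq W(k)\Pr(v\ge q\mid k)$ be the scaled demand of its segment. Adding the masses from the top down gives
\[
\begin{aligned}
N(q)&=r/\ell(k)&&\text{if }q\le\ell(k),\\
N(q)&=D(a)&&\text{if }\ell(k)<q\le a,\\
N(q)&\le N(\alpha)=D(\alpha)&&\text{if }q\in[\alpha,\beta),\text{ a middle interval or }[c,b),\\
N(q)&=r/h(k)&&\text{if }b\le q\le h(k),\\
N(q)&=0&&\text{if }q>h(k).
\end{aligned}
\]
In every line $qN(q)\le r$: the second uses $aD(a)\le r$, and the third uses \eqref{eq:short}. The only price that may be missing from the list is $p^*$. Since $N$ is nonincreasing, the bound extends to it by letting $q\uparrow p^*$. Equality holds at $q=\ell(k)$ and at $q=h(k)$, so both are monopoly prices.
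\end{proof}

\end{document}
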